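\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Short proofs of uniqueness for martingale problems]
{On uniqueness in law for smooth elliptic symbols --- \\
short proofs via the resolvent equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kallsen and Kr\"uhner have shown that a Markov process with jumps is
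determined by its symbol if the latter is sufficiently smooth and elliptic.
They derive this from a criterion involving complex measures. We give short
proofs of both theorems. The difference of the resolvent measures of two
solutions satisfies a linear equation, and taking a supremum of its Fourier
transform shows that it vanishes. The argument needs no H\"older assumption
in the criterion, saves two derivatives in the elliptic case, and allows
ellipticity to be measured by the modulus of the symbol rather than by its
real part.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that a random system in $\R^d$ is described only locally in time:
whenever it is in state $x$, it moves for an instant like a L\'evy process
with exponent $q(x,\cdot)$. The function $q$ is called the symbol, and it
plays the role of the right-hand side of an ordinary differential equation.
One would like to know whether some process follows this prescription and
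whether the prescription fixes its law.

The martingale problem makes these questions precise. The first has a
positive answer if $q$ is continuous and does not grow too fast, cf.\
\cite[Theorem 3.15]{hoh.98}, \cite[Corollary 3.2]{kuehn.18}. The second is
more delicate. Stroock \cite[Theorem 4.3]{stroock.75} obtains uniqueness in
the presence of a non-degenerate diffusion part. Hoh
\cite[Theorem 5.24]{hoh.98} and B\"ottcher \cite[Theorem 2.8]{boettcher.05}
do without such a part, the former for real symbols and the latter under
bounds on derivatives of all orders.

Kallsen and Kr\"uhner \cite{kk} show by example that even an analytic symbol
may admit several solutions. On the positive side they prove two uniqueness
theorems, which are the subject of this note. In \cite[Theorem 4.2]{kk} it is
assumed that $e^{tq(\cdot,u)}$ is the Fourier transform of a complex measure
obeying a moment bound. From this they deduce \cite[Theorem 4.4]{kk}, which
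covers elliptic symbols with $[d/2]+3$ derivatives in $x$. Their proofs rest on
\begin{itemize}
\item a comparison of solutions with conditional L\'evy processes, combined
with a perturbed Gr\"onwall lemma,
\item an expansion of the localised symbol into a Fourier series, and
\item exponentials and infinite convolutions of complex measures, which turn
this series into the hypothesis of the first theorem.
\end{itemize}
We prove both theorems, under weaker assumptions, without these three steps.
The difference $\mu$ of the resolvent measures of two solutions satisfies
\begin{equation}\label{e:res}
\lambda\hat\mu(u)=\int q(x,u)e^{iux}\mu(dx),\quad u\in\R^d.
\end{equation}
For the first theorem it suffices to look at a point where
$|\hat\mu(u)|/(1+|u|^2)$ is maximal. For the second we freeze the symbol at a
point and read off $\sup|\hat\mu|\leq\frac12\sup|\hat\mu|$ from
\eqref{e:res}. In particular, the second theorem no longer depends on the
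first.

Several ideas are borrowed. Showing that a norm of the difference of two
resolvents is at most half of itself goes back to Stroock and Varadhan
\cite{sv.79}; see Bass and Perkins \cite{bass.perkins.09} for a version with
the total variation norm. The weighted supremum of Fourier transforms, the
Fubini identity in \eqref{e:fubini}, and the cut-off symbol, together with the
use of absolute Fourier convergence for it, are taken from \cite{kk}. Small
perturbations of a fixed L\'evy exponent were treated earlier by Jacob
\cite{jacob.94} and Hoh \cite{hoh.94,hoh.98} in $L^2$-Sobolev spaces. For
second-order operators, spaces of functions with integrable Fourier transform
are used e.g.\ in \cite{chen.al.26,choulli.al.26}, and our estimate for
$\sup|\hat\mu|$ is dual to a Neumann series argument in such a space. The
contribution of this note is the observation that \eqref{e:res}, measured in
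these supremum norms, gives both theorems directly.

Section \ref{s:symbol} fixes the setting and records the known facts on
existence. The uniqueness theorems are stated in Section \ref{s:unique}, and
all proofs are given in Section \ref{s:proofs}. No result of \cite{kk} enters
them. We rely only on the general Propositions \ref{p:kuehn} and \ref{p:ek},
whose counterparts are also quoted from the literature in \cite{kk}.

\subsection{Notation}
We write $ux$ for the scalar product of $u,x\in\R^d$, $B(x,r)$ for the open
ball with centre $x$ and radius $r$, and $\|\cdot\|_\infty$ for the supremum
norm. Throughout, $m:=[d/2]+1$ is the smallest integer exceeding $d/2$, and
$\chi:\R^d\to\R^d$ is a bounded measurable function with $\chi(y)=y$ for
$|y|\leq1$. The space $\hat C(\R^d)$ consists of the continuous functions
tending to zero at infinity. For a complex measure $\mu$ with total variation
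measure $|\mu|$ and for an integrable function $f$ we set
\[
\hat\mu(u):=\int e^{iux}\mu(dx),\qquad
\check f(u):=\frac1{(2\pi)^d}\int f(x)e^{-iux}dx .
\]
Finally, we fix $\eta\in C_c^\infty(\R^d)$ with $0\leq\eta\leq1$, with
$\eta=1$ on $B(0,1/2)$, and with support in $B(0,1)$.

\section{The symbol and the existence theorem}\label{s:symbol}
The setting is that of \cite{kk}, whose standing assumption we abbreviate by
the word admissible.

\begin{defn}
\begin{enumerate}
\item A \emph{symbol} is a measurable function $q:\R^d\times\R^d\to\C$ of the
form
\begin{equation}\label{e:lk}
q(x,u)=iub(x)-\frac12uc(x)u+\int\big(e^{iuy}-1-iu\chi(y)\big)F(x,dy),
\end{equation}
where $(b(x),c(x),F(x,\cdot))$ is a L\'evy--Khintchine triplet for each $x$.
It is \emph{admissible} if it is continuous and
\[
\sup_{x\in\R^d}\Big(|b(x)|+\Tr c(x)+\int|y|^2F(x,dy)\Big)<\infty .
\]
\item An adapted c\`adl\`ag process $X$ in $\R^d$ \emph{solves the
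$q$-martingale problem} if all the processes
\[
M_u(t):=e^{iuX(t)}-\int_0^tq(X(s),u)e^{iuX(s)}ds,\quad u\in\R^d,
\]
are local martingales. \emph{Existence} means that every initial law admits a
solution, and \emph{uniqueness} that the initial law determines the law of the
solution. If both hold, the problem is \emph{well posed}.
\item For Schwartz functions $f$ put
$\A f(x):=\int q(x,u)\check f(u)e^{iux}du$. A \emph{Feller process with symbol
$q$} is a c\`adl\`ag Markov process in $\R^d$ whose transition semigroup is
strongly continuous on $\hat C(\R^d)$ and has a generator extending $\A$.
\end{enumerate}
\end{defn}

\begin{rem}
Any symbol satisfies $\Re q\leq0$. If $q$ is admissible, Taylor's formula and
$|y-\chi(y)|\leq(1+\|\chi\|_\infty)|y|^2$ yield a constant $C$ with
\begin{equation}\label{e:bound}
|q(x,u)|\leq C(|u|+|u|^2),\quad x,u\in\R^d.
\end{equation}
For a solution $X$, each $M_u$ is then bounded on compact time intervals.
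Hence it is a martingale, also relative to the filtration generated by $X$.
\end{rem}

The following theorem is known. In Section \ref{s:proofex} we translate it
from \cite{kuehn.18}.

\begin{thm}[Existence]\label{t:ex}
For an admissible symbol $q$, every initial law admits a solution to the
$q$-martingale problem. If uniqueness holds as well, then for every initial
law there is exactly one Feller process with symbol $q$, up to equality in law.
\end{thm}

\section{The symbol and the uniqueness problem}\label{s:unique}
Our first statement is \cite[Theorem 4.2]{kk}, except that the H\"older
continuity of $q$ assumed there is dropped.

\begin{thm}[Uniqueness]\label{t:measures}
Let $q$ be an admissible symbol and $K\geq0$. Assume that for each
$t\in[0,1]$ and $u\in\R^d$ some complex measure $P_{t,u}$ on $\R^d$ satisfies
\begin{enumerate}
\item $\int e^{ivx}P_{t,u}(dv)=e^{tq(x,u)}$ for all $x\in\R^d$,
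\item $\int(1+|u+v|^2)\,|P_{t,u}|(dv)\leq(1+Kt)(1+|u|^2)$.
\end{enumerate}
Then the $q$-martingale problem is well posed, and every initial law gives
rise to a unique Feller process with symbol $q$.
\end{thm}

The second theorem asks that the derivatives of the symbol in $x$ be locally
dominated by the symbol itself.

\begin{thm}[Uniqueness under ellipticity]\label{t:elliptic}
Let $q$ be an admissible symbol with $q(\cdot,u)\in C^m(\R^d,\C)$ for all $u$.
Assume that for each $x_0\in\R^d$ there are $\delta\in(0,1]$ and $L<\infty$
such that
\begin{equation}\label{e:dom}
|\partial_x^\alpha q(x,u)|\leq L\big(1+|q(x_0,u)|\big)
\end{equation}
for $x\in B(x_0,\delta)$, $u\in\R^d$ and $1\leq|\alpha|\leq m$. Then the
conclusions of Theorem \ref{t:measures} hold.
\end{thm}

This contains \cite[Theorem 4.4]{kk}, which reads as follows.

\begin{cor}\label{c:kk}
Let $q$ be an admissible symbol with $q(\cdot,u)\in C^{[d/2]+3}(\R^d,\C)$ for
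all $u$. Assume that there are a L\'evy exponent $\varphi$ and bounded
functions $g_1,g_2:\R^d\to(0,\infty)$ with
\[
|\Re q(x,u)|\geq g_1(x)|\varphi(u)|,\qquad
|\partial_x^\alpha q(x,u)|\leq g_2(x)|\varphi(u)|
\]
for all $x,u\in\R^d$ and $|\alpha|\leq[d/2]+3$. Then the $q$-martingale
problem is well posed.
\end{cor}
\begin{proof}
Condition \eqref{e:dom} holds with $\delta=1$ and
$L=\|g_2\|_\infty/g_1(x_0)$.
\end{proof}

\begin{ex}
Let $d=1$, let $a,\beta$ be bounded, strictly positive $C^1$-functions, and put
\[
q(x,u):=iu\beta(x)+a(x)\int_{-1}^1\big(\cos(uy)-1\big)|y|^{-3/2}dy .
\]
The two summands are the imaginary and the real part of $q$, so each is
dominated by $|q|$, and \eqref{e:dom} follows. Corollary \ref{c:kk} does not
apply: it forces $q(x,\cdot)=O(|\Re q(x,\cdot)|)$, whereas
$\Re q(x,u)=O(|u|^{1/2})$.
\end{ex}

\section{Proofs}\label{s:proofs}
\subsection{Proof of the existence theorem}\label{s:proofex}
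A c\`adl\`ag process $X$ in $\R^d$ solves the
\emph{$(\A,C_c^\infty)$-martingale problem} if
$M^f(t):=f(X(t))-\int_0^t\A f(X(s))ds$ is a martingale for all
$f\in C_c^\infty(\R^d)$. We quote \cite[Corollary 3.2 and Theorem 1.1]{kuehn.18},
where $-q$ is called the symbol.

\begin{prop}[K\"uhn]\label{p:kuehn}
Let $q$ be a continuous symbol such that $\A$ maps $C_c^\infty(\R^d)$ into
$\hat C(\R^d)$ and $\sup_{|u|\leq1/|x|}|q(x,u)|$ stays bounded as
$|x|\to\infty$. Then the $(\A,C_c^\infty)$-martingale problem has a solution
for every initial law. If these solutions are unique in law, they form a Feller
process whose generator agrees with $\A$ on $C_c^\infty(\R^d)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:ex}]
\emph{Step 1:} We check the assumptions of Proposition \ref{p:kuehn}. The
growth condition and the continuity of $\A f$ follow from \eqref{e:bound}. If
$f\in C_c^\infty(\R^d)$ and $x$ has distance $R>0$ from the support of $f$,
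then \eqref{e:lk} and Fourier inversion give
\[
|\A f(x)|=\Big|\int f(x+y)F(x,dy)\Big|
\leq\frac{\|f\|_\infty}{R^2}\int|y|^2F(x,dy).
\]
Thus $\A f\in\hat C(\R^d)$.

\emph{Step 2:} The two martingale problems have the same solutions. Indeed, if
all $M_u$ are martingales, so is $M^f=\int\check f(u)M_u\,du$ by
\eqref{e:bound} and Fubini's theorem. Conversely, let
$f_n(x):=e^{iux}\eta(x/n)$. Then $f_n(x)\to e^{iux}$ and
\[
\A f_n(x)=\int q(x,u+v/n)e^{i(u+v/n)x}\check\eta(v)dv\to q(x,u)e^{iux}
\]
boundedly and pointwise. Hence the martingale property passes from $M^{f_n}$
to $M_u$.

\emph{Step 3:} Proposition \ref{p:kuehn} now yields existence and, under
uniqueness, a Feller process. Its generator is closed, and by \eqref{e:bound}
the operator $\A$ is continuous from the Schwartz space to the bounded
functions. Since $C_c^\infty(\R^d)$ is dense in the Schwartz space, the
generator extends $\A$. Any other Feller process with symbol $q$ solves the
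martingale problem by Dynkin's formula, so its law is determined by its initial
law.
\end{proof}

\subsection{Proof of the uniqueness theorems}
We first reduce uniqueness to equation \eqref{e:res} and then show, separately
for each theorem, that this equation has only the trivial solution. The
statements on Feller processes follow from Theorem \ref{t:ex} and need no
further mention.

We use three general facts, namely Corollary 4.4.3 and Theorems 4.6.1 and 4.6.2
of \cite{ek.86}. They apply to the operator which maps the real and imaginary
parts of $e^{iu\cdot}$ to those of the bounded function
$q(\cdot,u)e^{iu\cdot}$. For open $U\subset\R^d$ and a c\`adl\`ag process $X$
let $\tau:=\inf\{t\geq0:X(t)\notin U\text{ or }X(t-)\notin U\}$. Then $X$
solves the \emph{stopped problem} $(q,U)$ if $X=X(\cdot\wedge\tau)$ and all
$M_u(\cdot\wedge\tau)$ are martingales. This notion depends only on the
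restriction of $q$ to $U\times\R^d$.

\begin{prop}[Ethier and Kurtz]\label{p:ek}
Let $q$ be an admissible symbol.
\begin{enumerate}
\item If any two solutions with a common initial law have the same
one-dimensional marginals, then uniqueness holds.
\item If the $q$-martingale problem is well posed and $U$ is open, then the
stopped problem $(q,U)$ has a unique solution in law for every initial law.
\item If existence holds and $\R^d$ is a countable union of open sets $U$ for
which $(q,U)$ has a unique solution in law for every initial law, then
uniqueness holds.
\end{enumerate}
\end{prop}

\begin{lem}[Resolvent equation]\label{l:res}
Let $q$ be an admissible symbol and $\lambda_0\geq0$. Suppose that, for every
$\lambda>\lambda_0$, the only finite signed measure satisfying \eqref{e:res}
is $\mu=0$. Then the $q$-martingale problem is well posed.
\end{lem}
\begin{proof}
Existence holds by Theorem \ref{t:ex}. Let $X,Y$ be solutions with the same
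initial law, and let $\nu_t$ be the law of $X(t)$ minus the law of $Y(t)$.
Taking expectations of $M_u(t)$ yields
\[
\hat\nu_t(u)=\int_0^t\int q(x,u)e^{iux}\nu_s(dx)\,ds .
\]
Multiply by $\lambda e^{-\lambda t}$ and integrate over $t\geq0$. By Fubini's
theorem, the finite signed measure $\mu:=\int_0^\infty e^{-\lambda t}\nu_t\,dt$
satisfies \eqref{e:res}. Consequently, the Laplace transform of the bounded
continuous function $t\mapsto\hat\nu_t(u)$ vanishes on $(\lambda_0,\infty)$.
Thus $\nu_t=0$ for all $t$, and Proposition \ref{p:ek}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:measures}]
Let $\mu$ satisfy \eqref{e:res} for some $\lambda>K$. As $\hat\mu$ is bounded
and continuous, $|\hat\mu(u)|/(1+|u|^2)$ attains its maximum $N$ at some point
$u$, which we fix. Assumption (1), Fubini's theorem and assumption (2) give
\begin{equation}\label{e:fubini}
\begin{split}
\Big|\int e^{tq(x,u)}e^{iux}\mu(dx)\Big|
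&=\Big|\int\hat\mu(u+v)P_{t,u}(dv)\Big|\\
&\leq N(1+Kt)(1+|u|^2)=(1+Kt)|\hat\mu(u)| .
\end{split}
\end{equation}
Since $q(\cdot,u)$ is bounded, $e^{tq(x,u)}=1+tq(x,u)+O(t^2)$ uniformly in $x$
as $t\downarrow0$. By \eqref{e:res}, the left-hand side of \eqref{e:fubini}
therefore equals $(1+\lambda t)|\hat\mu(u)|+O(t^2)$. It follows that
$\lambda|\hat\mu(u)|\leq K|\hat\mu(u)|$. Hence $N=0$, i.e.\ $\mu=0$, and Lemma
\ref{l:res} yields the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:elliptic}]
\emph{Step 1:} Fix $x_0$ with its constants $\delta,L$ and put
$\psi:=q(x_0,\cdot)$. For $r\in(0,\delta]$ define
\[
h_u(y):=\eta(y)\big(q(x_0+ry,u)-\psi(u)\big),\qquad
\tilde q(x,u):=\psi(u)+h_u\Big(\frac{x-x_0}r\Big).
\]
Each $\tilde q(x,\cdot)$ is a convex combination of $q(x,\cdot)$ and
$q(x_0,\cdot)$, with a weight that is continuous in $x$. So $\tilde q$ is an
admissible symbol, and it agrees with $q$ for $x\in B(x_0,r/2)$.

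By \eqref{e:dom}, the mean value theorem and the chain rule, the function
$y\mapsto q(x_0+ry,u)-\psi(u)$ and its partial derivatives up to order $m$ are
bounded on $B(0,1)$ by $\sqrt d\,Lr(1+|\psi(u)|)$. We now use Bernstein's
classical argument. Since $2m>d$, the Cauchy--Schwarz inequality, Plancherel's
theorem and the product rule imply
\begin{align*}
\int|\check h_u(v)|dv
&\leq\Big(\int\frac{dv}{(1+|v|^2)^m}\Big)^{1/2}
\Big(\int(1+|v|^2)^m|\check h_u(v)|^2dv\Big)^{1/2}\\
&\leq C_1\sum_{|\alpha|\leq m}\|\partial^\alpha h_u\|_{L^2}
\leq C_2\,r\big(1+|\psi(u)|\big),
\end{align*}
where $C_1,C_2$ depend only on $d$, $\eta$ and $L$. Fix $r$ such that
$C_2r\leq1/4$.

\emph{Step 2:} Let $\lambda>1$ and let $\mu$ satisfy \eqref{e:res} with
$\tilde q$ in place of $q$. Inserting $h_u(y)=\int e^{ivy}\check h_u(v)dv$, we
obtain
\[
\big(\lambda-\psi(u)\big)\hat\mu(u)
=\int e^{-ivx_0/r}\,\hat\mu(u+v/r)\,\check h_u(v)dv .
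\]
Because $\Re\psi\leq0$, we have
$|\lambda-\psi(u)|\geq\max\{1,|\psi(u)|\}\geq\frac12(1+|\psi(u)|)$. Together
with Step 1 this gives
\[
|\hat\mu(u)|\leq\tfrac12\|\hat\mu\|_\infty,\quad u\in\R^d .
\]
As $\|\hat\mu\|_\infty$ is finite, $\mu=0$. By Lemma \ref{l:res} the
$\tilde q$-martingale problem is well posed.

\emph{Step 3:} For $U:=B(x_0,r/2)$ the stopped problems $(q,U)$ and
$(\tilde q,U)$ coincide, and their solutions are unique by Proposition
\ref{p:ek}(2). Countably many such balls cover $\R^d$. Theorem \ref{t:ex} and
Proposition \ref{p:ek}(3) show that the $q$-martingale problem is well posed.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bass.perkins.09}
R.~F. Bass and E.~Perkins,
A new technique for proving uniqueness for martingale problems,
\emph{Ast\'erisque} 327 (2009), 47--53; arXiv:0710.0860.

\bibitem{boettcher.05}
B.~B\"ottcher,
A parametrix construction for the fundamental solution of the evolution
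equation associated with a pseudo-differential operator generating a Markov
process, \emph{Math. Nachr.} 278 (2005), 1235--1241.

\bibitem{chen.al.26}
Z.~Chen, L.~Huang, M.~Yang and S.~Zhou,
Regularity of second-order elliptic PDEs in spectral Barron spaces,
arXiv:2602.19381 (2026).

\bibitem{choulli.al.26}
M.~Choulli, S.~Lu and H.~Takase,
Heat equations in spectral Barron spaces, arXiv:2608.26657 (2026).

\bibitem{ek.86}
S.~N. Ethier and T.~G. Kurtz,
\emph{Markov Processes: Characterization and Convergence},
Wiley, New York, 1986.

\bibitem{hoh.94}
W.~Hoh,
The martingale problem for a class of pseudo differential operators,
\emph{Math. Ann.} 300 (1994), 121--147.

\bibitem{hoh.98}
W.~Hoh,
\emph{Pseudo Differential Operators Generating Markov Processes},
Habilitationsschrift, Universit\"at Bielefeld, 1998.

\bibitem{jacob.94}
N.~Jacob,
A class of Feller semigroups generated by pseudo differential operators,
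\emph{Math. Z.} 215 (1994), 151--166.

\bibitem{kk}
J.~Kallsen and P.~Kr\"uhner,
On uniqueness of solutions to martingale problems --- counterexamples and
sufficient criteria, \emph{Electron. J. Probab.} 25 (2020), 1--33,
doi:10.1214/20-EJP494. Statement numbers and comparisons refer to
arXiv:1607.02998, version of July 2016.

\bibitem{kuehn.18}
F.~K\"uhn,
On martingale problems and Feller processes,
\emph{Electron. J. Probab.} 23 (2018), no.~13, 1--18.

\bibitem{stroock.75}
D.~W. Stroock,
Diffusion processes associated with L\'evy generators,
\emph{Z. Wahrscheinlichkeitstheorie Verw. Gebiete} 32 (1975), 209--244.

\bibitem{sv.79}
D.~W. Stroock and S.~R.~S. Varadhan,
\emph{Multidimensional Diffusion Processes}, Springer, Berlin, 1979.

\end{thebibliography}
\end{document}
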